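# Riesz transforms associated with Schrödinger operators with arbitrary nonnegative potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, and let $L=-\Delta+V$ on $\Omega$ with Dirichlet boundary conditions, where $0\le V\in L^1_{\rm loc}(\Omega)$. For each $2<p<\infty$ we prove that $\nabla L^{-1/2}$ is bounded on $L^p$ if and only if the functions $u_t=(I+t^2L)^{-1}1$ are pointwise multipliers of $W^{1,p}$, uniformly at scale $t$. We also prove that $\nabla L^{-1/2}$ is a Calderón–Zygmund operator of exponent $\gamma$ if and only if the $u_t$ are uniformly $C^{1,\gamma}$ at scale $t$. No further assumption on $V$ or $\Omega$ is needed.

## 1. Introduction

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be open and let $0\le V\in L^1_{\rm loc}(\Omega)$. We consider the self-adjoint operator $L=-\Delta+V$ on $L^2(\Omega)$ given by the form
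$$\int \nabla F\cdot\nabla G+VFG\quad\text{on}\quad\mathcal V=\{F\in H^1_0(\Omega):V^{1/2}F\in L^2\}.$$
Functions on $\Omega$ are always extended by zero to $\mathbb R^n$. The Riesz transforms $\nabla L^{-1/2}$ and $V^{1/2}L^{-1/2}$ are contractions on $L^2$.

The Laguerre operator $-\Delta+|x|^2+\sum_j(\nu_j^2-\frac14)x_j^{-2}$ on $(0,\infty)^n$ is of this form when $\nu\in[\frac12,\infty)^n$. Bui [Bu] proved that the Riesz transforms built from the Laguerre derivatives are Calderón–Zygmund operators for all $\nu\in[-\frac12,\infty)^n$, removing a restriction in [NS]. Higher orders are treated in [BD]. These proofs use the explicit heat kernel. The general question behind them is which potentials have Riesz transforms that are bounded on $L^p$, or are Calderón–Zygmund operators.

For $1<p\le2$ boundedness requires no condition on $V\ge 0$; see [Si, DOY] and the recent dimension-free bounds in [Ou2]. For $p>2$ the basic result is the following.

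**Theorem A** (Shen [Sh1]). *Let $\Omega=\mathbb R^n$, $n\ge3$, and let $V$ belong to the reverse Hölder class $RH_q$, $q\ge n/2$. If $q<n$, then $\nabla L^{-1/2}$ is bounded on $L^p$ for $1<p\le nq/(n-q)$. If $q\ge n$, it is a Calderón–Zygmund operator.*

Auscher and Ben Ali [AB] obtained $L^p$ bounds for every $q>1$. These conditions are sufficient but not necessary. Sharp ranges are known for inverse-square potentials [HL], for exteriors of convex obstacles [KVZ], and for some potentials that are small at infinity [De]. For $V^{1/2}L^{-1/2}$ see also [KW].

For operators without a potential there are criteria in terms of gradient bounds for the semigroup or for all harmonic functions [ACDH, Sh2, CJKS]. They use a Poincaré inequality and the fact that constants are solutions. Sufficient conditions in other settings are given in [BF, CDLY]. To our knowledge, no necessary and sufficient condition was available for general nonnegative potentials.

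We show that it is enough to test the resolvent on the constant function. For $t>0$ put
$$u_t=(I+t^2L)^{-1}1,\qquad \|\varphi\|_{p,t}=\|\nabla\varphi\|_p+t^{-1}\|\varphi\|_p .$$
Then $0\le u_t\le1$ and $u_t\in H^1_{\rm loc}(\mathbb R^n)$. Up to normalization, $u_t$ is the landscape function [FM] of $L+t^{-2}$.

**Theorem 1.1.** *Let $2<p<\infty$. The following are equivalent.*

(a) *$\nabla L^{-1/2}$ is bounded on $L^p$.*

(b) *There is $C$ such that $\|\varphi\nabla u_t\|_p\le C\|\varphi\|_{p,t}$ for all $t>0$ and $\varphi\in C_c^\infty(\mathbb R^n)$.*

*If $\Omega=\mathbb R^n$, they are also equivalent to:*

(c) *There is $C$ such that $\int Vu_t|\varphi\psi|\le C\|\varphi\|_{p,t}\|\psi\|_{p',t}$ for all $t>0$ and $\varphi,\psi\in C_c^\infty(\mathbb R^n)$.*

The constants control one another through $n$ and $p$ only. By Maz'ya's theorem [AH, Theorem 7.2.1], (b) is equivalent to the capacitary condition
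$$\int_E|\nabla u_t|^p\le C\inf\{\|\varphi\|_{p,t}^p:\varphi\ge1\text{ on }E\},\qquad E\text{ compact},\ t>0.$$
In this respect it resembles the form-boundedness criterion of Maz'ya and Verbitsky [MV].

**Theorem 1.2.** *Let $2<p<\infty$. The operators $\nabla L^{-1/2}$ and $V^{1/2}L^{-1/2}$ are both bounded on $L^p$ if and only if* (b) *holds and*
$$\|V^{1/2}u_t\varphi\|_p\le C\|\varphi\|_{p,t},\qquad t>0,\ \varphi\in C_c^\infty(\mathbb R^n).\tag{1.1}$$

For $p>n$, balls suffice, and the gradient estimate for the semigroup gives the Riesz transform with no loss in the exponent.

**Corollary 1.3.** *Let $n<p<\infty$. Then* (a) *is equivalent to*
$$\sup_{x,t}\ t^{p-n}\int_{B(x,t)}|\nabla u_t|^p<\infty,\tag{1.2}$$
*and also to $\sup_{t>0}\sqrt t\,\|\nabla e^{-tL}\|_{p\to p}<\infty$.*

Condition (1.2) is not sufficient when $p=n\ge3$; see Remark 7.1.

We call $\nabla L^{-1/2}$ a *Calderón–Zygmund operator of exponent $\gamma$* if, as an operator on $L^2(\mathbb R^n)$, it has an off-diagonal kernel $k$ with $|k(x,y)|\lesssim|x-y|^{-n}$ and
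$$|k(x,y)-k(x',y)|+|k(y,x)-k(y,x')|\lesssim\frac{|x-x'|^\gamma}{|x-y|^{n+\gamma}}\quad\text{whenever }|x-x'|\le\tfrac12|x-y|.$$
If $\Omega\ne\mathbb R^n$, this includes regularity across $\partial\Omega$.

**Theorem 1.4.** *Let $0<\gamma<1$. Then $\nabla L^{-1/2}$ is a Calderón–Zygmund operator of exponent $\gamma$ if and only if*
$$|\nabla u_t(x)-\nabla u_t(y)|\le C\,t^{-1-\gamma}|x-y|^\gamma,\qquad x,y\in\mathbb R^n,\ t>0.\tag{1.3}$$

We give two applications. The first turns the $L^p$ part of Theorem A into an equivalence stated in terms of $V$ alone. Put $\rho(x)=\sup\{r:r^{2-n}\int_{B(x,r)}V\le1\}$.

**Corollary 1.5.** *Let $\Omega=\mathbb R^n$, $n\ge3$, $0\not\equiv V\in RH_{n/2}$ and $2<p<\infty$. Then $\nabla L^{-1/2}$ is bounded on $L^p$ if and only if*
$$\int V|\varphi\psi|\le C\|\nabla\varphi\|_p\|\nabla\psi\|_{p'}\quad\text{for all }x\text{ and all }\varphi,\psi\in C_c^\infty(B(x,\rho(x))).\tag{1.4}$$

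**Corollary 1.6.** *Suppose that $\Omega$ is convex, $V$ is finite, and all the sets $\{x\in\Omega:V(x)<\lambda\}$ are convex. Then $\nabla L^{-1/2}$ and $V^{1/2}L^{-1/2}$ are bounded on $L^p$ for all $2<p<\infty$.*

This covers the Laguerre operators with $\nu\in[\frac12,\infty)^n$, and non-doubling potentials such as $e^{|x|^2}$. Our method needs $V\ge0$ and Dirichlet conditions, so it does not cover the remaining Laguerre parameters.

The proof attaches to dyadic cubes $R\subset Q$ an absorption coefficient $\kappa_R$ and a transmission coefficient $\theta(R,Q)$. The Riesz transform is controlled by the positive matrix $\kappa_R\theta(R,Q)$. Condition (b) bounds this matrix only after $Q$ has been frozen, and the main step is to remove that restriction. We use the accumulated absorption as a time variable. In this variable the matrix is submultiplicative, and an argument from stability theory due to Datko [Da] gives exponential decay. The use of a sharp maximal function follows [ACDH].

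Section 2 introduces $\kappa$ and $\theta$, and Section 3 contains estimates for solutions. Section 4 proves the matrix inequality. Theorems 1.1 and 1.2 are proved in Section 5, Theorem 1.4 in Section 6, and the corollaries in Section 7.

Throughout, functions are real-valued, $\langle h\rangle_E$ is the mean of $h$ over $E$, and $\mathcal M$ is the Hardy–Littlewood maximal operator. Constants implied by $\lesssim$ depend only on $n$, $p$, $\gamma$ and the constants in the hypotheses. The letters $P,Q,R,S$ denote dyadic cubes. We write $\ell(Q)$ for the side length, $\hat Q$ for the parent, and $\lambda Q$ for the open concentric dilate.

## 2. Preliminaries

### 2.1. The Feynman–Kac formula

Let $X$ be Brownian motion with generator $\Delta$, and put
$$m_s=\mathbf 1_{\{X_r\in\Omega\text{ for }0\le r\le s\}}\exp\Big(-\int_0^sV(X_r)\,dr\Big).$$
This functional is multiplicative, nonincreasing and $[0,1]$-valued. By [FOT, Sections 4.4 and 6.1],
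$$e^{-sL}f(x)=\mathbb E_x[m_sf(X_s)].\tag{2.1}$$
Hence $0\le e^{-sL}\le e^{s\Delta}$. By analyticity [Ou1, Chapter 6], the kernel of $(sL)^ke^{-sL}$ is bounded by
$$C_{n,k}\,s^{-n/2}e^{-c|x-y|^2/s},\qquad k=0,1,2.\tag{2.2}$$

Let $U_\alpha h(x)=\mathbb E_x\int_0^\infty e^{-\alpha s}m_sh(X_s)\,ds$. For bounded Borel functions $F,G$ we write $LF=G$ if $F=U_\alpha(\alpha F+G)$ at every point. By the resolvent equation this does not depend on $\alpha>0$. For example, $u_t=t^{-2}U_{t^{-2}}1$ satisfies $Lu_t=t^{-2}(1-u_t)$.

If $F\in{\rm Dom}\,L$ and $F,LF$ are bounded, we use the representative $U_1(F+LF)$ of $F$. For functions $e^{-sL}f$ it agrees with (2.1).

Suppose $LF=G$. Letting $\alpha\to\infty$ shows that $|F(x)|$ is at most the essential supremum of $|F|$ on any neighborhood of $x$. If $\tau$ is the exit time from a bounded open set, the strong Markov property and the limit $\alpha\to0$ give
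$$F(x)=\mathbb E_x[m_\tau F(X_\tau)]+\mathbb E_x\int_0^\tau m_sG(X_s)\,ds.\tag{2.3}$$

### 2.2. Absorption and transmission coefficients

Let $\tau_Q$ be the exit time from $3Q$, so that $\mathbb E_x\tau_Q\lesssim\ell(Q)^2$. Define
$$v_Q(x)=\mathbb E_x[m_{\tau_Q}],\qquad\kappa_Q=\langle1-v_Q\rangle_{3Q},\qquad\theta(R,Q)=\sup_{\overline{3R}}v_Q\quad(R\subsetneq Q),$$
and $\theta(Q,Q)=1$. All these quantities lie in $[0,1]$. Note that $\overline{3R}\subset\overline{2Q}$ when $R\subsetneq Q$. Also,
$$1-v_Q(x)\le\mathbb E_x\int_0^{\tau_Q}V(X_s)\,ds\quad\text{and hence}\quad\kappa_Q\lesssim\ell(Q)^2\langle V\rangle_{3Q},\qquad\text{if }\overline{3Q}\subset\Omega.\tag{2.4}$$

**Lemma 2.1.** (i) *If $R\subset P\subset Q$, then $v_Q\le\theta(P,Q)v_P$ on $3P$ and $\theta(R,Q)\le\theta(R,P)\theta(P,Q)$.*

(ii) *There is $C_0=C_0(n)$ such that, if $P$ is a child of $Q$ and $R\subset P$, then*
$$v_Q\le v_{\hat Q}+C_0\kappa_{\hat Q}v_P\ \text{ on }3P,\qquad\theta(R,Q)\le\theta(R,\hat Q)+C_0\kappa_{\hat Q}\theta(R,P).$$

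(iii) *For $x\in P$ we have $\mathbb E_x\int_0^{\tau_P}m_s\,ds\lesssim\sum_{x\in Q\subset P}v_Q(x)\ell(Q)^2$. For $R\subsetneq P$ and $x\in\overline{3R}$ we have*
$$\mathbb E_x\int_0^{\tau_P}m_s\,ds\lesssim\sum_{R\subset Q\subset P}\theta(R,Q)\ell(Q)^2 .$$

*Proof.* Part (i) follows from $v_Q(x)=\mathbb E_x[m_{\tau_P}v_Q(X_{\tau_P})]$.

For (ii), put $d=v_Q-v_{\hat Q}$, so that $0\le d\le1-v_{\hat Q}$ on $3Q$. If $\sigma$ is the exit time from an open subset of $3Q$, then $d(x)=\mathbb E_x[m_\sigma d(X_\sigma)]$. Taking balls shows that $d$ has the sub-mean value property in $3Q$. Therefore $d\le C_0\kappa_{\hat Q}$ on $\overline{3P}$, which settles the case $R=P$. Taking $\sigma=\tau_P$ now gives $d\le C_0\kappa_{\hat Q}v_P$ on $3P$, and the other assertions follow.

For (iii), split $[0,\tau_P]$ at the exit times of the successive cubes. The interval $[\tau_Q,\tau_{\hat Q}]$ contributes at most $Cv_Q(x)\ell(Q)^2$. In the second estimate, the initial interval $[0,\tau_{\hat R}]$ contributes at most $C\ell(R)^2$. ∎

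**Lemma 2.2.** *Let $t=\ell(Q)$, $\Sigma_Q=3Q\setminus\frac52Q$ and $x\in\overline{2Q}$. For $0<s_0\le\infty$,*
$$\mathbb E_x[m_{\tau_Q};\tau_Q\le s_0]\lesssim t^{-2}\,\mathbb E_x\int_0^{\tau_Q\wedge s_0}m_s\mathbf 1_{\Sigma_Q}(X_s)\,ds.\tag{2.5}$$
*Moreover, $v_Q(x)\lesssim(I+t^2L)^{-1}\mathbf 1_{3Q}(x)\le u_t(x)$.*

*Proof.* Choose a smooth $\zeta\ge0$ with $\zeta=0$ on $\frac52Q$, $\zeta=1$ off $3Q$ and $|\Delta\zeta|\lesssim t^{-2}\mathbf 1_{\Sigma_Q}$. Let $\sigma=\tau_Q\wedge s_0$. For $r<s$ we have
$$m_s\zeta(X_s)-m_r\zeta(X_r)\le m_r\big(\zeta(X_s)-\zeta(X_r)\big).$$
Sum this along finer and finer partitions of $[0,\sigma]$ and use Itô's formula. We obtain $\mathbb E_x[m_\sigma\zeta(X_\sigma)]\le\mathbb E_x\int_0^\sigma m_s\Delta\zeta(X_s)\,ds$, which gives (2.5).

Next write $1=e^{-s/t^2}+t^{-2}\int_0^se^{-r/t^2}dr$. On $\{r<\tau_Q\}$, the conditional expectation of $\int_r^{\tau_Q}m_s\,ds$ given the past at time $r$ is at most $Ct^2m_r$. Hence
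$$\mathbb E_x\int_0^{\tau_Q}m_s\,ds\lesssim\mathbb E_x\int_0^{\tau_Q}e^{-s/t^2}m_s\,ds\le t^2(I+t^2L)^{-1}\mathbf 1_{3Q}(x).$$
Combine this with (2.5) for $s_0=\infty$. ∎

## 3. Some estimates for solutions

The first lemma follows from (2.3) with $\tau=\tau_P$ and Lemma 2.1(iii).

**Lemma 3.1.** *Let $LF=G$ and $N=\operatorname{ess\,sup}_{4P}(|F|+\ell(P)^2|G|)$. For $R\subset P$ and $x\in P$,*
$$\sup_{\overline{3R}}|F|\lesssim N\sum_{R\subset Q\subset P}\theta(R,Q)\frac{\ell(Q)^2}{\ell(P)^2},\qquad|F(x)|\lesssim N\sum_{x\in Q\subset P}v_Q(x)\frac{\ell(Q)^2}{\ell(P)^2}.$$

For $F\in W^{1,1}_{\rm loc}$ define
$$e_R(F)=\inf_{H\text{ harmonic in }3R}\langle|\nabla(F-H)|\rangle_{2R},\qquad\omega_R(F)=\inf_{c\in\mathbb R^n}\langle|\nabla F-c|\rangle_{2R}.$$
Let $R\subset Q$ with $\ell(Q)=2^k\ell(R)$, $k\ge1$. Then $2R\subset\frac32Q$. For $H$ harmonic in $3Q$ we have $\sup_{\frac32Q}|\nabla^2H|\lesssim\ell(Q)^{-1}\omega_Q(H)$. This gives Campanato's decay inequality
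$$\omega_R(F)\le C_n2^{-k}\omega_Q(F)+C_n2^{kn}e_Q(F).\tag{3.1}$$

**Lemma 3.2.** *If $LF=G$, then $F\in W^{1,1}_{\rm loc}$ and, with $\ell=\ell(R)$,*
$$e_R(F)\lesssim\ell^{-1}\kappa_R\sup_{\overline{3R}}|F|+\ell\operatorname*{ess\,sup}_{3R}|G|.$$
*The same bound without the factor $\kappa_R$ holds for $\langle|\nabla F|\rangle_{2R}$.*

*Proof.* Let $\tau=\tau_R$ and $H(x)=\mathbb E_xF(X_\tau)$. By (2.3),
$$H(x)-F(x)=\mathbb E_x[(1-m_\tau)F(X_\tau)]+\mathbb E_x\int_0^\tau(1-m_s)G(X_s)\,ds-\mathbb E_x\int_0^\tau G(X_s)\,ds.$$
Split $F$ and $G$ on the right into positive and negative parts. Up to sign, each of the six resulting terms is a nonnegative function $w$. It has the super-mean value property in $3R$, because restarting the functional $m$ at an earlier stopping time can only increase it. Its mean over $3R$ is at most $\kappa_R\sup_{\overline{3R}}|F|$ or $C\ell^2\operatorname{ess\,sup}_{3R}|G|$.

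For a nonnegative superharmonic function, the Riesz representation gives $\langle|\nabla w|\rangle_{2R}\lesssim\ell^{-1}\langle w\rangle_{3R}$. This proves the first bound. The second follows because $|\nabla H|\lesssim\ell^{-1}\sup_{\overline{3R}}|F|$ on $2R$. ∎

We also need a converse. Fix a smooth radial probability density $\phi$ supported in $\{7\sqrt n\le|x|\le8\sqrt n\}$. Let $K$ be the gradient of the Newtonian potential of $\phi-\delta_0$, with the sign chosen so that $\operatorname{div}K=\phi-\delta_0$. Then $K$ is odd, integrable and supported in $\{|x|\le8\sqrt n\}$, and $|\widehat K(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$.

Write $K_\ell=\ell^{-n}K(\cdot/\ell)$, and similarly $\phi_\ell$. Then $\phi_\ell*F-F=\ell K_\ell*\nabla F$. Plancherel's theorem and interpolation with $p=\infty$ give
$$\sum_{j\in\mathbb Z}\|K_{2^j}*h\|_p^p\lesssim\|h\|_p^p,\qquad2\le p<\infty.\tag{3.2}$$
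Put $c_*=3+16\sqrt n$.

**Lemma 3.3.** *If $LF=G$ and $F\ge0$, then, with $\ell=\ell(R)$,*
$$\kappa_R\sup_{\overline{3R}}F\lesssim\ell\,\langle|K_\ell*\nabla F|\rangle_{3R}+\ell^2\operatorname*{ess\,sup}_{c_*R}|G|.$$

*Proof.* Denote the last term by $\varepsilon$. Fix $y\in3R$ and $7\sqrt n\,\ell\le r\le8\sqrt n\,\ell$. Let $\tau$ be the exit time from $B(y,r)$ and put $H(x)=\mathbb E_xF(X_\tau)$. Since $\overline{3R}\subset B(y,r/2)$, (2.3) and Harnack's inequality give
$$\sup_{\overline{3R}}F\lesssim\inf_{\overline{3R}}H+\varepsilon .$$
Since $m_\tau\le m_{\tau_R}$, we also have
$$H(y)-F(y)+C\varepsilon\ge\mathbb E_y[(1-m_\tau)F(X_\tau)]\ge\mathbb E_y[(1-m_{\tau_R})H(X_{\tau_R})]\ge(1-v_R(y))\inf_{\overline{3R}}H.$$
Now $H(y)$ is the mean of $F$ over $\partial B(y,r)$. Averaging in $r$ yields
$$(1-v_R(y))\sup_{\overline{3R}}F\lesssim|\phi_\ell*F(y)-F(y)|+\varepsilon.$$
It remains to average over $y\in3R$. ∎

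Combining Lemmas 2.2 and 3.3, we obtain
$$\kappa_R\theta(R,S)\lesssim\ell(R)\,\langle|K_{\ell(R)}*\nabla u_t|\rangle_{3R}+\frac{\ell(R)^2}{t^2},\qquad R\subset S,\ t=\ell(S).\tag{3.3}$$
The case $R=S$ is trivial. The same estimate holds with $(I+t^2L)^{-1}\mathbf 1_{3S}$ in place of $u_t$.

## 4. A discrete inequality

For sequences $g=(g_Q)$ indexed by dyadic cubes, put $\|g\|^p=\sum_Q|g_Q|^p\ell(Q)^{n-p}$. Define the positive operators
$$(Tg)_R=\kappa_R\sum_{Q\supset R}\theta(R,Q)g_Q,\qquad T'g(x)=V(x)^{1/2}\sum_{Q\ni x}v_Q(x)g_Q .$$
Their frozen versions, supported on the subcubes of $S$ and on $S$ respectively, are
$$(T_Sg)_R=\kappa_R\theta(R,S)\sum_{R\subset Q\subset S}g_Q,\qquad T'_Sg(x)=V(x)^{1/2}v_S(x)\sum_{x\in Q\subset S}g_Q .$$
We regard $T'$ and $T'_S$ as operators into $L^p(\Omega)$.

**Proposition 4.1.** *If $\|T_S\|\le\Lambda$ for all $S$, then $\|T\|\le C(n,p,\Lambda)$. If in addition $\|T'_S\|\le\Lambda$ for all $S$, then $\|T'\|\le C(n,p,\Lambda)$.*

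*Proof.* It suffices to treat finitely supported $g\ge0$. Distinct maximal cubes of the support give outputs with disjoint supports. We may therefore restrict attention to the subcubes of one cube $Q_0$. Define the accumulated absorption
$$a(Q)=\sum_{Q\subsetneq P\subset Q_0}\kappa_P .$$

**Step 1: disjoint cubes.** If $g$ is supported on a single cube $S$, then $Tg=T_Sg$. Hence $\|Tg\|\le\Lambda\|g\|$ whenever $g$ is supported on pairwise disjoint cubes.

**Step 2: thin bands.** Let $\delta=1/(4C_0)$, $\alpha\ge0$, $m\in\mathbb N$ and
$$\mathcal B=\{Q\subset Q_0:\alpha\le a(Q)<\alpha+\delta,\ \ell(Q)\ge2^{-m}\ell(Q_0)\}.$$
Any cube lying between two cubes of $\mathcal B$ belongs to $\mathcal B$. Let $N_0$ be the norm of $T$ on sequences supported in $\mathcal B$. It is finite by Step 1, since $\mathcal B$ is finite.

Let $R\subsetneq Q\in\mathcal B$, let $S\supset Q$ be maximal in $\mathcal B$, and let $P$ be the child of $Q$ containing $R$. Sum Lemma 2.1(ii) along the chain from $Q$ to $S$. Since $\theta(R,\cdot)$ is nonincreasing and $a(Q)-a(S)<\delta$, we get
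$$\theta(R,Q)\le\theta(R,S)+\tfrac14\theta(R,P).$$
For $g\ge0$ supported in $\mathcal B$, put $g'_P=g_{\hat P}$. Then $\|g'\|=2\|g\|$ and
$$Tg\le g+\sum_{S\text{ maximal in }\mathcal B}T_Sg+\tfrac14Tg'.$$
The sequence $g'$ is supported on $\mathcal B$ and on those children of cubes of $\mathcal B$ which are not in $\mathcal B$. These children are pairwise disjoint. Step 1 therefore gives
$$N_0\le1+\Lambda+\tfrac12(N_0+\Lambda),$$
that is, $N_0\le2+3\Lambda$. This bound does not depend on $m$, so the restriction on side lengths can be removed.

**Step 3: exponential decay.** Let $\mathcal G_j=\{Q\subset Q_0:2j\le a(Q)<2j+2\}$, and let $\pi_j$ denote restriction to $\mathcal G_j$. Each $\mathcal G_j$ is a union of boundedly many bands. Thus
$$\|T\pi_j\|\le N:=C_n(1+\Lambda).$$
Put $T_{ij}=\pi_iT\pi_j$, which vanishes for $i<j$.

Let $j<k<i$, $R\in\mathcal G_i$, $Q\in\mathcal G_j$ and $R\subset Q$. Passing from a cube $P$ to a child increases $a$ by $\kappa_P\le1$. So the chain from $Q$ to $R$ enters $\mathcal G_k$ with $a<2k+1$ and leaves it with $a\ge2k+2$. Consequently
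$$\sum_{P\in\mathcal G_k,\ R\subset P\subset Q}\kappa_P\ge1.\tag{4.1}$$
By Lemma 2.1(i),
$$\kappa_R\theta(R,Q)\le\sum_{P\in\mathcal G_k,\ R\subset P\subset Q}\kappa_R\theta(R,P)\,\kappa_P\theta(P,Q).$$
In other words, $T_{ij}\le T_{ik}T_{kj}$ entrywise. For $g\ge0$ this gives $\|T_{ij}g\|\le N\|T_{kj}g\|$ for every $k$ strictly between $j$ and $i$. Summing $p$-th powers over $k$,
$$(i-j-1)\|T_{ij}g\|^p\le N^p\sum_k\|T_{kj}g\|^p=N^p\|T\pi_jg\|^p\le N^{2p}\|g\|^p.$$

Choose an integer $d\ge1+(2N^2)^p$. Then $\|T_{ij}\|\le\frac12$ whenever $i-j\ge d$. Using $T_{ij}\le T_{ik}T_{kj}$ again, $\|T_{ij}\|\le2^{-m}$ whenever $i-j\ge md$ with $m\ge1$. The families $\mathcal G_j$ are disjoint, so
$$\|T\|\le\sum_{l\ge0}\sup_j\|T_{j+l,j}\|\le d(N+1).$$

**Step 4: the operator $T'$.** Steps 1 and 2 apply to $T'$, with the pointwise inequality in Lemma 2.1(ii). They give $\|T'\pi_j\|\le N$.

By (2.4), $\sum_{x\in Q\subset Q_0}\kappa_Q<\infty$ at every Lebesgue point $x\in\Omega$ of $V$. So for almost every $x\in\Omega\cap Q_0$ there is a largest $i$ such that $x$ lies in a cube of $\mathcal G_i$. Let $Y_i$ be the set of points with index $i$. If $x\in Y_i$ and $x\in Q\in\mathcal G_j$ with $j\le i-2$, then (4.1) and Lemma 2.1(i) give
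$$v_Q(x)\le\sum_{x\in P\in\mathcal G_{i-1}}v_P(x)\kappa_P\theta(P,Q).$$
Hence $T'g\le T'(\pi_{i-1}+\pi_i)(g+Tg)$ on $Y_i$, where $\pi_{-1}=0$. Summing over $i$ yields $\|T'g\|_p\lesssim N\|g+Tg\|$, and Step 3 finishes the proof. ∎

## 5. Boundedness of Riesz transforms on $L^p$

Fix $2<p<\infty$. For $t>0$ write $A_0=(t^{-2}-\Delta)^{1/2}$ and $A=(t^{-2}+L)^{1/2}$. We use the following standard facts, all uniform in $t$.

- $\|A_0F\|_q\sim\|F\|_{q,t}$ for $1<q<\infty$.
- The kernel of $A_0^{-1}$ is positive and integrable, and is $\gtrsim|x|^{1-n}$ for $|x|\lesssim t$.
- The Muckenhoupt–Wheeden inequality [AH, Theorem 3.6.2] holds:
$$\|A_0^{-1}h\|_p\lesssim\Big\|\sup_{r\le t}r\langle h\rangle_{B(\cdot,r)}\Big\|_p,\qquad h\ge0.\tag{5.1}$$

### 5.1. Necessity

The comparison of square roots in the next lemma is a known device; see [DZ].

**Lemma 5.1.** *We have $\|A_0A^{-1}f\|_q\lesssim\|f\|_q$ for $1\le q\le2$.*

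*Proof.* The case $q=2$ is clear. Let $0\le f\in L^1\cap L^2(\Omega)$ and $F=A^{-1}f\ge0$. Then
$$w:=AF-A_0F=\frac1{2\sqrt\pi}\int_0^\infty\big(e^{-sA_0^2}-e^{-sA^2}\big)F\,\frac{ds}{s^{3/2}}\ge0.$$
Moreover, $A_0^{-1}w=A_0^{-1}f-F\le A_0^{-1}f$. Integration gives $\int w\le\int f$, so $\|A_0F\|_1\le2\|f\|_1$. Now interpolate. ∎

**Lemma 5.2.** *Let $u=u_t$ and $\varphi\in C_c^\infty(\mathbb R^n)$. Then $u\varphi\in\mathcal V$ and, for all $\psi\in\mathcal V$,*
$$\int A(u\varphi)\,A\psi=Z(\psi):=\int t^{-2}\varphi\psi+u\nabla\varphi\cdot\nabla\psi-\psi\nabla u\cdot\nabla\varphi.\tag{5.2}$$
*Moreover, $|Z(\psi)|\lesssim\|\varphi\|_{p,t}\|\psi\|_{p',t}$.*

*Proof.* The functions $u^k=(I+t^2L)^{-1}\mathbf 1_{B(0,k)}\in{\rm Dom}\,L$ increase to $u$. Testing their equation with $\eta^2u^k$, where $\eta\in C_c^\infty(\mathbb R^n)$, gives
$$\int\eta^2\big(|\nabla u^k|^2+V|u^k|^2\big)\lesssim\int|\nabla\eta|^2+t^{-2}\eta^2.$$
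Passing to weak limits, we find that $u\in H^1_{\rm loc}(\mathbb R^n)$, that $u\varphi\in\mathcal V$, and that
$$\langle|\nabla u|^2\rangle_{B(x,r)}\lesssim r^{-2}\quad\text{for }r\le t.$$
Also, the weak equation for $u$ may be tested with $\varphi\psi$. This gives (5.2).

Only the last term of $Z$ needs comment. By (5.1) and the Cauchy–Schwarz inequality on balls,
$$\int|\psi||\nabla u||\nabla\varphi|\le\|A_0\psi\|_{p'}\big\|A_0^{-1}(|\nabla u||\nabla\varphi|)\big\|_p\lesssim\|\psi\|_{p',t}\big\|(\mathcal M|\nabla\varphi|^2)^{1/2}\big\|_p.$$
Since $p>2$, the last factor is $\lesssim\|\nabla\varphi\|_p$. ∎

*Proof of necessity in Theorems 1.1 and 1.2.* Take $\psi=A^{-1}f$ in (5.2), with $f\in L^2\cap L^{p'}(\Omega)$. Lemma 5.1 and duality give $\|A(u_t\varphi)\|_p\lesssim\|\varphi\|_{p,t}$. The binomial series shows that
$$L^{1/2}A^{-1}=\big(I-(I+t^2L)^{-1}\big)^{1/2}$$
has norm at most $2$ on $L^p$. Thus, for every $V$ and $\Omega$,
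$$\|L^{1/2}(u_t\varphi)\|_p\lesssim\|\varphi\|_{p,t}.$$
If (a) holds, it follows that $\|\nabla(u_t\varphi)\|_p\lesssim\|\varphi\|_{p,t}$. This is equivalent to (b), because $0\le u_t\le1$. In the same way, the boundedness of $V^{1/2}L^{-1/2}$ gives (1.1). ∎

*Proof that* (b) *and* (c) *are equivalent when $\Omega=\mathbb R^n$.* For $\psi\in C_c^\infty$, (5.2) reads
$$\int A_0(u_t\varphi)\,A_0\psi+\int Vu_t\varphi\psi=Z(\psi).$$
By Lemma 5.2, one of the two terms on the left is $O(\|\varphi\|_{p,t}\|\psi\|_{p',t})$ if and only if the other is. For the first term this bound is equivalent to (b), by duality. For the second it is equivalent to (c), since $|\varphi|$ and $|\psi|$ can be mollified. ∎

### 5.2. Sufficiency

**Lemma 5.3.** *Condition* (b) *implies $\sup_S\|T_S\|<\infty$. Condition* (1.1) *implies $\sup_S\|T'_S\|<\infty$.*

*Proof.* By density and Fatou's lemma, both conditions extend to $\varphi\in W^{1,p}(\mathbb R^n)$. Let $t=\ell(S)$ and let $g\ge0$ be finitely supported on subcubes of $S$. Put
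$$\Phi_R=\sum_{R\subset Q\subset S}g_Q,\qquad f=\sup_Q\frac{g_Q}{\ell(Q)}\mathbf 1_Q,\qquad\varphi=A_0^{-1}f.$$
Then $\|\varphi\|_{p,t}\lesssim\|f\|_p\le\|g\|$. If $x\in c_*R$ and $y\in S$, then $\sum_{R\subset Q\subset S}\ell(Q)^{1-n}\mathbf 1_Q(y)\lesssim|x-y|^{1-n}$. Therefore
$$\Phi_R\le\sum_{R\subset Q\subset S}\ell(Q)^{1-n}\int_Qf\le C\varphi(x),\qquad x\in c_*R.\tag{5.3}$$
Together with Lemma 2.2, this gives $T'_Sg\lesssim V^{1/2}u_t\varphi$. The second assertion follows.

For the first assertion, (3.3) gives
$$\|T_Sg\|^p\lesssim\sum_{R\subset S}\Phi_R^p\int_{3R}|K_{\ell(R)}*\nabla u_t|^p+t^{-p}\sum_{R\subset S}\Big(\frac{\ell(R)}t\Big)^p\Phi_R^p|R|.$$
By (5.3), the second term is $\lesssim t^{-p}\|\varphi\|_p^p$.

On $3R$, the function $K_{\ell(R)}*\nabla u_t$ depends only on $\nabla u_t$ in $c_*R$. If $\Phi_R>\lambda$, then $c_*R\subset\{C\varphi>\lambda\}$ by (5.3). Applying (3.2) to $h=\mathbf 1_{\{C\varphi>\lambda\}}\nabla u_t$, we get
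$$\sum_{R:\,\Phi_R>\lambda}\int_{3R}|K_{\ell(R)}*\nabla u_t|^p\lesssim\int_{\{C\varphi>\lambda\}}|\nabla u_t|^p.$$
Multiply by $p\lambda^{p-1}$ and integrate in $\lambda$. The first term is then $\lesssim\|\varphi\nabla u_t\|_p^p\lesssim\|g\|^p$. ∎

In view of Lemma 5.3 and Proposition 4.1, the next result completes the proofs of Theorems 1.1 and 1.2.

**Proposition 5.4.** *If $T$ is bounded, then $\nabla L^{-1/2}$ is bounded on $L^p$. If $T'$ is bounded, then $V^{1/2}L^{-1/2}$ is bounded on $L^p$.*

*Proof.* Let $f\in L^2\cap L^p(\Omega)$ and $\Psi_t=t^2Le^{-t^2L}$. For a compact interval $J\subset(0,\infty)$ put $F=\int_J\Psi_tf\,dt$. As $J$ exhausts $(0,\infty)$, we have $L^{1/2}F\to\frac{\sqrt\pi}4f$ in $L^2$. By Fatou's lemma, it suffices to bound $\nabla F$ and $V^{1/2}F$ in $L^p$ uniformly in $J$.

**Step 1: the input sequence.** Put
$$b_P=\sup_{\ell(P)\le t\le2\ell(P)}\ \operatorname*{ess\,sup}_{4P}\big(|\Psi_tf|+t^2|L\Psi_tf|\big),\qquad g_Q=\ell(Q)^2\sum_{P\supset Q}\frac{b_P}{\ell(P)}.$$
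With $\ell=\ell(P)$ we have $\Psi_t=4(t/\ell)^2e^{-(t^2-\ell^2/4)L}\Psi_{\ell/2}$. So (2.2) gives $b_P\lesssim\inf_Pe^{C\ell^2\Delta}|\Psi_{\ell/2}f|$, and hence
$$\sum_Pb_P^p|P|\lesssim\sum_{j\in\mathbb Z}\|\Psi_{2^j}f\|_p^p\lesssim\|f\|_p^p.$$
The last inequality follows by interpolating between the spectral theorem for $p=2$ and (2.2) for $p=\infty$.

If $Q^{(k)}$ is the $k$-th ancestor of $Q$, then $g_Q/\ell(Q)=\sum_{k\ge0}2^{-k}b_{Q^{(k)}}$. Minkowski's inequality now gives
$$\|g\|\lesssim\|f\|_p.\tag{5.4}$$

Let $F_P=\int_{J\cap[\ell(P),2\ell(P)]}\Psi_tf\,dt$. Then $|F_P|+\ell(P)^2|LF_P|\lesssim\ell(P)b_P$ almost everywhere on $4P$. Apply Lemma 3.1 to each $F_P$ and sum. We obtain
$$\sup_{\overline{3R}}\sum_{P\supset R}|F_P|\lesssim\sum_{Q\supset R}\theta(R,Q)g_Q,\qquad\ell(R)^2\operatorname*{ess\,sup}_{3R}\sum_{P\supset R}|LF_P|\lesssim g_R,\tag{5.5}$$
as well as $|F(x)|\lesssim\sum_{Q\ni x}v_Q(x)g_Q$. The last bound says that $V^{1/2}|F|\lesssim T'g$. With (5.4), this proves the second assertion.

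**Step 2: harmonic approximation.** Fix $R$ and let $\ell=\ell(R)$. Write $F=F^0+F^1+\sum_{P\supset R}F_P$, where
$$F^0=\int_{J\cap(0,\ell)}\Psi_t(f\mathbf 1_{5R})\,dt,\qquad F^1=\int_{J\cap(0,\ell)}\Psi_t(f\mathbf 1_{\mathbb R^n\setminus5R})\,dt.$$
The spectral theorem gives $\|\nabla F^0\|_2\le\|L^{1/2}F^0\|_2\lesssim\|f\mathbf 1_{5R}\|_2$. By (2.2), $|F^1|+\ell^2|LF^1|\lesssim\ell\inf_R\mathcal Mf$ on $4R$. Since $e_R$ is subadditive, Lemma 3.2 and (5.5) yield
$$e_R(F)\lesssim\frac{(Tg)_R+g_R}{\ell(R)}+\inf_R(\mathcal M|f|^2)^{1/2}.$$
Put $e^*(x)=\sup_{R\ni x}e_R(F)$. Bounding the supremum of the first term by its $\ell^p$ sum, we get
$$\|e^*\|_p\lesssim\|Tg\|+\|g\|+\|f\|_p\lesssim\|f\|_p.$$

**Step 3: conclusion.** Since $\nabla F\in L^2$, we have $\omega_Q(F)\to0$ as $\ell(Q)\to\infty$. Fix $k$ with $C_n2^{-k}\le\frac12$ and iterate (3.1) along the ancestors of $R$. This gives
$$\omega_R(F)\lesssim\sup_{Q\supset R}e_Q(F).$$
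So the dyadic sharp maximal function of $\nabla F$ is $\lesssim e^*$. The Fefferman–Stein inequality applies because $\nabla F\in L^2$ and $p>2$. It gives $\|\nabla F\|_p\lesssim\|f\|_p$. ∎

## 6. The Calderón–Zygmund property

*Proof of Theorem 1.4.* We show that both statements are equivalent to
$$\kappa_R\theta(R,Q)\lesssim\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{1+\gamma},\qquad R\subset Q.\tag{6.1}$$
Since $\int K=0$, condition (1.3) implies (6.1) by (3.3).

**Step 1: consequences of (6.1).** Let $LF=G$ and $N=\operatorname{ess\,sup}_{4Q}(|F|+\ell(Q)^2|G|)$. Because $1+\gamma<2$, Lemmas 3.1 and 3.2 give
$$e_R(F)\lesssim\frac N{\ell(Q)}\Big(\frac{\ell(R)}{\ell(Q)}\Big)^\gamma\quad(R\subset Q),\qquad\langle|\nabla F|\rangle_{2Q}\lesssim\frac N{\ell(Q)}.$$
Iterate (3.1) with $k$ chosen so that $C_n2^{-k}\le2^{-k\gamma-1}$. Then $\omega_R(F)$ satisfies the same bound as $e_R(F)$. By Campanato's theorem, for $|x-x'|\le r$,
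$$r|\nabla F(x)|+r^{1+\gamma}\frac{|\nabla F(x)-\nabla F(x')|}{|x-x'|^\gamma}\lesssim\operatorname*{ess\,sup}_{B(x,Cr)}\big(|F|+r^2|G|\big).\tag{6.2}$$
Taking $F=u_t$ and $r=t$ gives (1.3).

Next let $p_s(x,y)$ be the heat kernel, and apply (6.2) to $F=p_s(\cdot,y)$ with $r=\sqrt s$. By (2.2), for $|x-x'|\le\sqrt s$,
$$|\nabla_xp_s(x,y)|+\Big(\frac{\sqrt s}{|x-x'|}\Big)^\gamma|\nabla_xp_s(x,y)-\nabla_xp_s(x',y)|\lesssim s^{-(n+1)/2}e^{-c|x-y|^2/s}.$$
Symmetry and the semigroup law then give $|\nabla_y\nabla_xp_s(x,y)|\lesssim s^{-(n+2)/2}e^{-c|x-y|^2/s}$. Integrating in $s$, we obtain the Calderón–Zygmund estimates for
$$k(x,y)=\pi^{-1/2}\int_0^\infty\nabla_xp_s(x,y)\,s^{-1/2}\,ds.$$

**Step 2: the kernel estimates imply (6.1).** Fix $Q$ and let $\ell=\ell(Q)$. Put
$$F_j=\int_{1/j}^js^{-1/2}e^{-sL}\mathbf 1_{\Sigma_Q}\,ds,\qquad F=\lim_{j\to\infty}F_j.$$
The limit is increasing, and it is bounded because $n\ge2$. Also $\nabla F_j\to\nabla F=\sqrt\pi\,\nabla L^{-1/2}\mathbf 1_{\Sigma_Q}$ in $L^2$.

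On $2Q$ we have $|LF_j|\lesssim\ell^{-1}$ by (2.2). On the same cube, the kernel estimates give $|\nabla F(x)-\nabla F(x')|\lesssim(|x-x'|/\ell)^\gamma$. Let $R\subset Q$ with $c_*\ell(R)\le\ell$, so that $c_*R\subset2Q$. Apply Lemma 3.3 to $F_j$ and let $j\to\infty$. We obtain
$$\kappa_R\sup_{\overline{3R}}F\lesssim\ell\,\big(\ell(R)/\ell\big)^{1+\gamma}.\tag{6.3}$$

Let $s_0=\Theta\ell^2$ with $\Theta\ge1$. On $\{\tau_Q>s_0\}$ we have $m_{\tau_Q}\le s_0^{-1}\int_0^{\tau_Q}m_s\,ds$. Together with (2.5), this gives
$$v_Q(x)\lesssim\frac{\Theta^{1/2}}\ell F(x)+\frac1{\Theta\ell^2}\,\mathbb E_x\int_0^{\tau_Q}m_s\,ds,\qquad x\in\overline{2Q}.$$
By (6.3) and Lemma 2.1(iii),
$$\kappa_R\theta(R,Q)\lesssim\Theta^{1/2}\Big(\frac{\ell(R)}\ell\Big)^{1+\gamma}+\Theta^{-1}\sum_{R\subset P\subset Q}\kappa_R\theta(R,P)\frac{\ell(P)^2}{\ell^2}.$$
This estimate is trivial when $c_*\ell(R)>\ell$.

Let $\beta_m<\infty$ be the best constant in (6.1) over pairs with $\ell(Q)\le2^m\ell(R)$. Since $\gamma<1$, we have shown that
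$$\beta_m\le C\Theta^{1/2}+C\Theta^{-1}\beta_m,$$
with $C$ independent of $m$ and $\Theta$. Choosing $\Theta$ large proves (6.1). ∎

## 7. Some applications

*Proof of Corollary 1.3.* Testing (b) with a cutoff gives (1.2). Conversely, for $p>n$ and every ball $B$ of radius $t$,
$$\sup_B|\varphi|^p\lesssim t^{p-n}\int_B\big(|\nabla\varphi|^p+t^{-p}|\varphi|^p\big).\tag{7.1}$$
Summing over a covering with bounded overlap shows that (1.2) implies (b).

By analyticity of the semigroup, (a) implies the gradient estimate. Conversely, the gradient estimate gives $\|\nabla(I+t^2L)^{-1}\|_{p\to p}\lesssim t^{-1}$. For $t=\ell(S)$, the function $\tilde u=(I+t^2L)^{-1}\mathbf 1_{3S}$ therefore satisfies $\|\nabla\tilde u\|_p\lesssim t^{n/p-1}$. By (7.1), $\|\varphi\nabla\tilde u\|_p\lesssim\|\varphi\|_{p,t}$.

Since (3.3) holds for $\tilde u$, the proof of Lemma 5.3 bounds $T_S$ uniformly. Propositions 4.1 and 5.4 now give (a). ∎

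**Remark 7.1.** Let $n\ge3$, $\Omega=\{|x|>1\}$ and $V=0$. Solving the radial equation gives $|\nabla u_t|\lesssim t^{-1}$ for $t\le1$, and $|\nabla u_t|\lesssim|x|^{1-n}$ for $t\ge1$. So (1.2) holds with $p=n$.

On the other hand, $u_t\to u_\infty=(1-|x|^{2-n})_+$ as $t\to\infty$. Condition (b) would thus give $\|\varphi\nabla u_\infty\|_n\lesssim\|\nabla\varphi\|_n$. This is false, because balls have zero $n$-capacity in $\mathbb R^n$. The conclusion agrees with [KVZ], and it shows that capacities cannot in general be replaced by balls.

*Proof of Corollary 1.5.* We use the following facts from [Sh1, Sections 1 and 2].

- $\rho(y)\sim\rho(x)$ when $|x-y|\lesssim\rho(x)$.
- $V\,dx$ is doubling, and for some $\varepsilon>0$ we have $r^{2-n}\int_{B(x,r)}V\lesssim(r/\rho(x))^\varepsilon$ when $r\lesssim\rho(x)$.
- The Green function of $L$ is $\lesssim|x-y|^{2-n}(1+|x-y|/\rho(x))^{-3}$.

The last fact gives $u_t\le\min(1,t^{-2}L^{-1}1)\lesssim\min(1,\rho^2/t^2)$.

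Assume (1.4). Cover $\mathbb R^n$ with bounded overlap by balls $B_i=B(x_i,\rho_i)$, where $\rho_i=\rho(x_i)$. Choose $\eta_i\in C_c^\infty(B_i)$ with $\sum\eta_i^2=1$ and $|\nabla\eta_i|\lesssim\rho_i^{-1}$. Put $\mu_i=\min(1,\rho_i/t)$. Then
$$\int Vu_t|\varphi\psi|\lesssim\sum_i\mu_i\|\nabla(\eta_i\varphi)\|_p\cdot\mu_i\|\nabla(\eta_i\psi)\|_{p'}.$$
Since $\mu_i\le1$ and $\mu_i/\rho_i\le t^{-1}$, Hölder's inequality gives (c).

Conversely, assume (c) and take $t=\rho(x)$. Jensen's inequality in (2.1) gives
$$u_t\ge\exp\big(-(t^{-2}-\Delta)^{-1}V\big).$$
By the first two facts, the right side is $\gtrsim1$ on $B(x,t)$. Now (c) and Poincaré's inequality give (1.4). ∎

*Proof of Corollary 1.6.* Put $V=\infty$ off $\Omega$. For each $z$, the convex set $\{V<V(z)\}$ does not contain $z$. So $V\ge V(z)$ on an open half-space $\Pi$ with $z\in\partial\Pi$.

By (2.1), $u_t$ is at most the corresponding function for the potential $V(z)\mathbf 1_\Pi$. That function solves an ordinary differential equation explicitly. It equals $(1+t^2V(z))^{-1/2}$ on $\partial\Pi$ and is Lipschitz with constant $1/t$. Therefore
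$$u_t(x)\le(1+t^2V(z))^{-1/2}+|x-z|/t.\tag{7.2}$$
Taking $x=z$ gives $V^{1/2}u_t\le t^{-1}$, so (1.1) holds.

Let $\ell=\ell(R)\le t$ and $\lambda=\sup_{\overline{3R}}V$. By (2.4) and (7.2),
$$\kappa_R\sup_{\overline{3R}}u_t\lesssim\min(1,\lambda\ell^2)\,\frac{\lambda^{-1/2}+\ell}t\lesssim\frac\ell t.$$
If $\lambda=0$, the left side vanishes. Lemma 3.2 gives $e_R(u_t)\lesssim t^{-1}$. It also gives $\langle|\nabla u_t|\rangle_{2S}\lesssim t^{-1}$ when $t/2<\ell(S)\le t$. By (3.1), $\omega_R(u_t)\lesssim t^{-1}$ for all $R\subset S$.

The John–Nirenberg inequality now yields (1.2) for every finite $p$. Corollary 1.3 and interpolation with $L^2$ give (a) for all $2<p<\infty$. Hence (b) holds, and Theorem 1.2 completes the proof. ∎
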